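\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{notn}[lemma]{Notation}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\Sc}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\bE}{\mathbf E}
\newcommand{\oPhi}{\widetilde\Phi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
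\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Highest derivatives: a short proof]{Highest derivatives for $GL(n,\R)$ and $GL(n,\C)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aizenbud, Gourevitch and Sahi carried the Bernstein--Zelevinsky derivatives over to archimedean fields. They proved that the highest derivative is exact and preserves admissibility, computed it on products of characters, and identified it with the adduced representation in the unitary case. We give a short proof of their whole theorem, including the parts established in their companion paper.

The proof rests on one Fourier integral, which splits the twisted coinvariants off a representation of the mirabolic group, and one count of weights in the enveloping algebra. It needs no Lie algebra homology, no imprimitivity theorem for smooth representations, no good filtrations and no classification of the unitary dual.
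\end{abstract}

\maketitle

\section{Introduction}

Derivatives were introduced by Bernstein and Zelevinsky \cite{BZ} to study representations of $p$-adic general linear groups. For unitary representations over archimedean fields, Sahi \cite{Sah} found a substitute for the highest derivative, the adduced representation. Aizenbud, Gourevitch and Sahi \cite{AGS1,AGS2} then developed a theory for smooth representations. This paper gives a simpler proof of their main theorem.

Let $F$ be $\R$ or $\C$ and let $G_n=\GL(n,F)$. Write $e$ for the row vector $(0,\dots,0,1)$, of any length. The mirabolic group $P_n=\{g\in G_n: eg=e\}$ equals $G_{n-1}\ltimes V_n$, where $V_n$ consists of the matrices
$$u(x)=\begin{pmatrix}1_{n-1}&x\\0&1\end{pmatrix},\qquad x\in F^{n-1}.$$
Put $\theta(t)=\exp(\sqrt{-1}\,\pi\operatorname{Re}t)$ and $\psi(u(x))=\theta(ex)$. The differential of $\psi$, a character of the complexified Lie algebra $\fv_n$, is also denoted by $\psi$. Let $\nu=|\det|$, with the normalized absolute value of $F$. For a smooth representation $\pi$ of $P_n$ set
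$$\pi(\psi)=\sum_{X\in\fv_n}(X-\psi(X))\pi,\qquad \Phi(\pi)=\nu^{-1/2}\otimes\pi/\pi(\psi),\qquad \Psi(\pi)=\varprojlim_l\pi/\fv_n^l\pi .$$
No closures are taken. The group $P_{n-1}$ acts on $\Phi(\pi)$, and $G_{n-1}$ acts on $\Psi(\pi)$. For $1\le k\le n$ the $k$-th derivative is $D^k=\Psi\Phi^{k-1}$.

Let $\cM_\infty(G_n)$ be the category of smooth admissible Fr\'echet representations of moderate growth. The annihilator variety of such a representation consists of nilpotent matrices. The least $d$ for which all their $d$-th powers vanish is called the depth (see \S\ref{sub:ann}). Let $\cM^d_\infty(G_n)$ be the full subcategory of representations of depth at most $d$.

\begin{introthm}[{\cite[Theorem A]{AGS1}}]\label{thm:A}
Let $1\le d\le n$.
\begin{enumerate}
\item\label{A:adm} $D^d$ takes $\cM^d_\infty(G_n)$ to $\cM_\infty(G_{n-d})$.
\item\label{A:exact} The resulting functor is exact.
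\item\label{A:nilp} $D^d(\pi)=\Phi^{d-1}(\pi)$ for all $\pi\in\cM^d_\infty(G_n)$.
\item\label{A:zero} If $k>d$, then $D^k$ vanishes on $\cM^d_\infty(G_n)$.
\item\label{A:prod} If $n=n_1+\dots+n_d$ and $\chi_i$ is a character of $G_{n_i}$, then $\chi_1\times\dots\times\chi_d$ lies in $\cM^d_\infty(G_n)$, and
$$D^d(\chi_1\times\dots\times\chi_d)\cong\chi_1|_{G_{n_1-1}}\times\dots\times\chi_d|_{G_{n_d-1}}.$$
\item\label{A:unit} Let $\tau$ be an irreducible unitary representation of $G_n$, with adduced representation $A\tau$. If $\depth(\tau^\infty)=d$, then $D^d(\tau^\infty)\cong(A\tau)^\infty$.
\end{enumerate}
\end{introthm}

\begin{remark*}
Beyond elementary facts, we quote three general results: the criterion for admissibility by finite generation over $\fn$, the Casselman--Wallach theorem, and Poulsen's form of the Sobolev lemma (Theorems \ref{thm:HC}, \ref{thm:CW} and \ref{thm:Pou}). Kirillov's conjecture and Mackey theory enter only through the definition of $A\tau$. We use no earlier result on derivatives.
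\end{remark*}

\subsection{Related results}

In \cite{AGS1}, admissibility comes from a bound on the associated variety of $\Phi^{d-1}(\pi)$. This requires a bigraded extension of a theorem of Matumoto \cite{Mat} and a result of Gabber on good filtrations. Exactness, the Hausdorff property and part \eqref{A:prod} are the subject of \cite{AGS2}. That paper follows the treatment of the Whittaker functor in \cite{CHM}: it reduces to principal series and computes Lie algebra homology of Schwartz spaces. Part \eqref{A:unit} is deduced in \cite{AGS1} from the other parts, the main theorem of \cite{GS}, the Vogan classification, and the adduced representations of each of its building blocks.

More recently, Wu and Zhang \cite{WZ} constructed Bernstein--Zelevinsky filtrations for representations in $\cM_\infty(G_n)$. They obtained a product formula for the highest derivative with arbitrary factors, up to semisimplification.

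On the analytic side the closest work is that of Chan, Wu, Yu and Zhang \cite{CWYZ}. They show that $\Phi(\pi)$ is Hausdorff for every smooth Fr\'echet representation of $P_n$ of moderate growth, and they describe a left adjoint of $\Phi$. Their method uses Schwartz algebras and an imprimitivity theorem in the style of du Cloux \cite{dCl}. So we claim no novelty for the generality of Corollary \ref{cor:exact}. What we add is a direct formula that replaces this theory, and the observation that the same formula proves part \eqref{A:unit}.

Two of our ideas are borrowed. Comparing degree with weight in the enveloping algebra goes back to Kostant \cite{Kos} and Matumoto \cite{Mat}, and it also drives the key lemma of \cite{AGS1}. The orbit analysis for part \eqref{A:prod} is that of \cite[\S4]{BZ}, which was adapted to archimedean fields in \cite{AGS2,WZ}.

\subsection{Structure of our proof}

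We write down a continuous projector $T$ with kernel $\pi(\psi)$ that commutes with all morphisms of $P_n$-representations. In the Kirillov model for $n=2$ it is the map $v\mapsto v(1)\varphi$, where $\varphi$ is a bump function. Its existence shows that $\Phi$ is exact and has Hausdorff values. It also shows that $\Phi$ preserves injections whose image is not closed. For this reason part \eqref{A:prod} needs neither Borel's lemma nor inverse limits of homology groups.

The formula for $T$ also gives a criterion for a map out of $\Phi^j(\pi)$ to be injective. Evaluation at the identity in a Mackey model satisfies it. This embeds a derivative of $\tau^\infty$ into $(A\tau)^\infty$, for all $\tau$ at once.

It remains to relate $\Phi$ to the depth. We show that an element of $\U(\g_n)$ whose weight is at least its degree acts, modulo the relations defining $\Phi^{k-1}$, through its symbol alone. Applied to the entries of $X^k$, this gives part \eqref{A:nilp}, and admissibility follows. (In \cite{AGS1} the implication runs the other way.) Applied to $v\wedge Xv\wedge\dots\wedge X^kv$, it shows that the depth of $\tau^\infty$ is the one given by Mackey theory.

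\subsection{Structure of the paper}

Conventions and quoted results are in \S\ref{sec:prel}. In \S\ref{sec:main} we state the technical results and deduce parts \eqref{A:adm}--\eqref{A:prod} of Theorem \ref{thm:A}. Part \eqref{A:unit} is deduced in \S\ref{sec:unit}. The technical results are proved in \S\S\ref{sec:proj}--\ref{sec:prod}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and conventions}

\begin{itemize}
\item Gothic letters stand for complexified Lie algebras. The strictly upper triangular subalgebra of $\g_n$ is $\fn_n$, and $K_n\subset G_n$ is the standard maximal compact subgroup. Unless we say otherwise, $G_m$ sits in the upper left corner of $G_n$.
\item For a real algebraic group $H$, let $\cR(H)$ be the category of smooth Fr\'echet representations of moderate growth, with continuous intertwining maps. It is stable under closed subrepresentations, Hausdorff quotients, countable products, and smooth induction from cocompact algebraic subgroups.
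\item $P_{(n_1,\dots,n_d)}$ is the block upper triangular parabolic subgroup, and $\pi_1\times\dots\times\pi_d$ denotes normalized smooth induction from it. Groups act on induced representations by right translation. If $\pi_1,\pi_2$ are representations of $G_a,G_b$, then $\pi_1\times\pi_2$ is the unnormalized induction of $\nu^{b/2}\pi_1\otimes\nu^{-a/2}\pi_2$.
\item $\oPhi(\pi)=\pi/\pi(\psi)$ is the untwisted form of $\Phi$.
\item $U^j=V_{n-j+1}\cdots V_n$. The characters $\psi$ of the factors combine into a character $\psi$ of $U^j$, and $\oPhi^j(\pi)=\pi/\sum_{X\in\fu^j}(X-\psi(X))\pi$.
\end{itemize}

\subsection{Harish-Chandra modules and smooth representations}

A Harish-Chandra module is a finitely generated $(\g_n,K_n)$-module with finite $K_n$-multiplicities. By definition, $\pi\in\cR(G_n)$ lies in $\cM_\infty(G_n)$ if its dense subspace $\pi^{HC}$ of $K_n$-finite vectors is such a module.

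\begin{thm}[{\cite[\S\S3.7, 4.2]{Wal1}}]\label{thm:HC}
A $(\g_n,K_n)$-module is a Harish-Chandra module if and only if it is finitely generated over $\U(\fn_n)$.
\end{thm}

\begin{thm}[Casselman--Wallach, {\cite{Cas}, \cite[\S11.6]{Wal2}}]\label{thm:CW}
The category $\cM_\infty(G_n)$ is abelian and its morphisms have closed image. In particular, its exact sequences are those that are exact as sequences of vector spaces.
\end{thm}

\subsection{The annihilator variety and depth}\label{sub:ann}

The Lie algebra $\g_n$ is a sum of copies of $\mathfrak{gl}_n(\C)$, one for each $\R$-embedding $F\to\C$. We write $E_{ij}$ for the matrix units of any one summand, and $\bE=(E_{ij})$ for the corresponding matrix with entries in $\Sym(\g_n)=\C[\g_n^*]$. Thus a point $\xi\in\g_n^*$ gives a complex matrix $\bE(\xi)$ for each summand. On $\fv_j$ we have $\psi(E_{j-1,j})=c$ for a constant $c\ne0$, and $\psi(E_{ij})=0$ for $i<j-1$.

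Let $\U^N(\g_n)$ be the standard filtration and $\sigma_N:\U^N(\g_n)\to\Sym^N(\g_n)$ the symbol map. For $\pi\in\cM_\infty(G_n)$, the annihilator variety $\cV(\pi)\subset\g_n^*$ is the zero set of the ideal
$$\gr\Ann(\pi)=\bigoplus_N\sigma_N\big(\Ann(\pi)\cap\U^N(\g_n)\big).$$
It is a union of complex nilpotent coadjoint orbits. The depth of $\pi$ is the least $d$ such that $\bE(\xi)^d=0$ for every $\xi\in\cV(\pi)$ and every summand. It is at most $n$.

\section{Main results}\label{sec:main}
\setcounter{lemma}{0}

\begin{notn}
For $y\in F^{n-1}$, let $X_y\in\fv_n$ be the generator of $t\mapsto u(ty)$, and put $L_y=X_y-d\theta(ey)$. Both are $\R$-linear in $y$. Fix an $\R$-basis $\{y_i\}$ of $F^{n-1}$ and write $L_i=L_{y_i}$. Then $\pi(\psi)=\sum_iL_i\pi$.
\end{notn}

The following theorem is proved in \S\ref{sec:proj}.

\begin{thm}\label{thm:proj}
Let $n\ge2$. Every $\pi\in\cR(P_n)$ carries continuous linear operators $T$ and $H_i$, commuting with all morphisms in $\cR(P_n)$, such that
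$$TL_i=0\quad\text{for all }i,\qquad T=1+\sum_iL_iH_i .$$
\end{thm}

\begin{cor}\label{cor:exact}
$T$ is a projector with kernel $\pi(\psi)$. The functor $\Phi$ takes $\cR(P_n)$ to $\cR(P_{n-1})$, and it preserves exactness of sequences, understood on the underlying vector spaces. In particular it preserves all injections.
\end{cor}

\begin{proof}
The two identities give $T^2=T$ and $\Ker T=\pi(\psi)$. Hence $\pi(\psi)$ is closed. As a functor to vector spaces, $\Phi$ is isomorphic to $\pi\mapsto T\pi$, which is a direct summand of the forgetful functor.
\end{proof}

\begin{defn}
A linear map $\lambda$ defined on a representation $\pi$ of $P_n$ is \emph{separating} if the only $v\in\pi$ with $\lambda(pv)=0$ for all $p\in P_n$ is $v=0$.
\end{defn}

The next three statements are proved in \S\ref{sec:proj}, \S\ref{sec:depth} and \S\ref{sec:prod} respectively.

\begin{prop}\label{prop:sep}
Let $\pi\in\cR(P_n)$, let $0\le j<n$, and let $\Phi^j(\pi)\to\sigma$ be a morphism in $\cR(P_{n-j})$. If the composition $\lambda:\pi\to\Phi^j(\pi)\to\sigma$ is separating, then $\Phi^j(\pi)\to\sigma$ is injective.
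\end{prop}

\begin{thm}\label{thm:depth}
Let $\pi\in\cM_\infty(G_n)$ and $1\le k\le n$.
\begin{enumerate}[(i)]
\item If $\depth(\pi)\le k$, then $\fv_{n-k+1}^l\Phi^{k-1}(\pi)=0$ for some $l$.
\item If the projection $\pi\to\Phi^{k-1}(\pi)/\fv_{n-k+1}\Phi^{k-1}(\pi)$ is separating, then $\depth(\pi)\le k$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:prod}
Let $\pi=\chi_1\times\dots\times\chi_d$ be as in Theorem \ref{thm:A}\eqref{A:prod}. Then $\depth(\pi)\le d$, the group $V_{n-d+1}$ acts trivially on $\Phi^{d-1}(\pi)$, and
$$\Phi^{d-1}(\pi)|_{G_{n-d}}\cong\chi_1|_{G_{n_1-1}}\times\dots\times\chi_d|_{G_{n_d-1}}.$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:A}, parts \eqref{A:adm}--\eqref{A:prod}]
Let $\pi\in\cM^d_\infty(G_n)$. Put $\sigma=\Phi^{d-1}(\pi)$ and $\fv=\fv_{n-d+1}$. By Corollary \ref{cor:exact}, $\sigma\in\cR(P_{n-d+1})$. By Theorem \ref{thm:depth}(i), $\fv^l\sigma=0$ for some $l$. Hence $\Psi(\sigma)=\sigma$, which is \eqref{A:nilp}. If $d<n$, then $E_{n-d,n-d+1}-c$ is invertible on $\sigma$, so $\Phi(\sigma)=0$. This gives \eqref{A:zero}.

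Let $M\subset\sigma$ be the image of $\pi^{HC}$. It is a dense $(\g_{n-d},K_{n-d})$-submodule. By Theorem \ref{thm:HC} and the Poincar\'e--Birkhoff--Witt (PBW) theorem,
$$\pi^{HC}=\U(\fu^{d-1})\,\U(\fn_{n-d})\,\U(\fv)\,W$$
for a finite-dimensional subspace $W$. Therefore $M$ is generated over $\U(\fn_{n-d})$ by the image of $\U(\fv)W$. This image is finite-dimensional because $\fv^l\sigma=0$. By Theorem \ref{thm:HC}, $M$ is a Harish-Chandra module.

Each $K_{n-d}$-isotypic component of $M$ is finite-dimensional and dense in the corresponding component of $\sigma$. Since $\sigma$ is Hausdorff, the two are equal. Thus $\sigma^{HC}=M$, which proves \eqref{A:adm}.

Part \eqref{A:exact} follows from \eqref{A:nilp}, Corollary \ref{cor:exact} and Theorem \ref{thm:CW}. Part \eqref{A:prod} follows from Theorem \ref{thm:prod}.
\end{proof}

\section{Highest derivatives of unitary representations}\label{sec:unit}

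\subsection{Preliminaries}

Let $\tau$ be an irreducible unitary representation of $G_n$. By Harish-Chandra, $\tau^\infty$ is an irreducible object of $\cM_\infty(G_n)$; see \cite[\S3.4]{Wal1}. We recall the definition of $A\tau$ from \cite{Sah}.

The restriction $\tau|_{P_n}$ is irreducible, as conjectured by Kirillov and proved in \cite{Sah,Bar}. By Mackey theory there are then a unique $k\in\{1,\dots,n\}$ and a unique irreducible unitary representation $A\tau$ of $G_{n-k}$ such that $\tau|_{P_n}$ is unitarily induced from the representation $A\tau\otimes\psi$ of $P_{n-k+1}U^{k-1}$. Here $A\tau$ is extended to $P_{n-k+1}$ trivially on $V_{n-k+1}$. Thus $\tau$ is realized on functions $f:P_n\to A\tau$ with
\begin{equation}\label{eq:mackey}
f(pug)=\nu(p)^{(k-1)/2}\,\psi(u)\,A\tau(p)f(g),\qquad p\in P_{n-k+1},\ u\in U^{k-1}.
\end{equation}

\begin{thm}[{\cite[\S5]{Pou}}]\label{thm:Pou}
The smooth vectors of a unitarily induced representation of a Lie group are smooth functions. Evaluation at the identity is a continuous map from the space of smooth vectors to the inducing Hilbert space.
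\end{thm}

\subsection{Proof of Theorem \ref{thm:A}\eqref{A:unit}}

Let $k$ be as above and $d=\depth(\tau^\infty)$. Vectors of $\tau^\infty$ are in particular smooth for $P_n$. So $\lambda(f)=f(1)$ defines a continuous map $\tau^\infty\to A\tau$. It is $G_{n-k}$-equivariant up to a character, and hence maps $\tau^\infty$ continuously to $(A\tau)^\infty$. By \eqref{eq:mackey} it factors through a morphism
$$\bar\lambda:\Phi^{k-1}(\tau^\infty)\to(A\tau)^\infty$$
in $\cR(P_{n-k+1})$, and $\fv_{n-k+1}$ acts by zero on the target.

Since $\lambda(pf)=f(p)$, the map $\lambda$ is separating. Theorem \ref{thm:depth}(ii) therefore gives $d\le k$. Also $\bar\lambda\ne0$, so $D^k(\tau^\infty)\neq0$, and part \eqref{A:zero} gives $k\le d$. Thus $k=d$.

By parts \eqref{A:adm} and \eqref{A:nilp}, $\bar\lambda$ is a nonzero morphism $D^d(\tau^\infty)\to(A\tau)^\infty$ in $\cM_\infty(G_{n-d})$. It is injective by Proposition \ref{prop:sep}. It is onto by Theorem \ref{thm:CW}, because $(A\tau)^\infty$ is irreducible. \qed

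\section{Construction of the projector (Theorem \ref{thm:proj})}\label{sec:proj}

\subsection{Proof of Theorem \ref{thm:proj}}

Let $x$ range over columns and $\xi$ over rows of length $n-1$, with Haar measures that are dual with respect to $\theta(\xi x)$. For a compactly supported smooth function $f(\xi)$ with values in $\pi$, put
$$\hat f(x)=\int\theta(-\xi x)f(\xi)\,d\xi,\qquad \Lambda(f)=\int u(x)\hat f(x)\,dx .$$
The second integral converges because $\hat f$ is a Schwartz function and $\pi$ has moderate growth. Integration by parts in $x$ gives
\begin{equation}\label{eq:parts}
\Lambda(X_yf)=\Lambda\big(d\theta(\xi y)f\big),
\end{equation}
where $X_y$ acts on the values of $f$. The identity remains true when $y$ is a smooth function of $\xi$ near the support of $f$. To see this, write $y=\sum c_i(\xi)y_i$ with real $c_i$ and apply \eqref{eq:parts} to each $c_if$.

Let $\Omega$ be the set of rows with nonzero last entry. For $\xi\in\Omega$, let $g_\xi\in G_{n-1}$ be the identity matrix with its last row replaced by $\xi$. Then $g_e=1$ and $\xi g_\xi^{-1}=e$. Fix $\varphi\in C_c^\infty(\Omega)$ with $\varphi(e)=1$, and define
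$$f_v(\xi)=\varphi(\xi)\,g_\xi^{-1}v,\qquad Tv=\Lambda(f_v).$$

We have $f_{X_yv}(\xi)=X_{g_\xi^{-1}y}f_v(\xi)$. So \eqref{eq:parts} gives
$$TX_yv=\Lambda\big(d\theta(\xi g_\xi^{-1}y)f_v\big)=d\theta(ey)\,Tv,$$
that is, $TL_y=0$.

By Fourier inversion, $v=f_v(e)=\int\theta(ex)\hat f_v(x)\,dx$. For $x=\sum x_iy_i$ with $x_i\in\R$, the fundamental theorem of calculus gives
$$u(x)-\theta(ex)=\sum_ix_iL_i\int_0^1\theta((1-t)ex)\,u(tx)\,dt$$
as operators on $\pi$. Hence $Tv-v=\sum_iL_iH_iv$, where
$$H_iv=\int\!\!\int_0^1x_i\,\theta((1-t)ex)\,u(tx)\hat f_v(x)\,dt\,dx .$$

The map $v\mapsto\hat f_v$ is continuous from $\pi$ to the space of $\pi$-valued Schwartz functions. By moderate growth, $T$ and $H_i$ are well defined and continuous. They are built from the group action by integration, so they commute with morphisms. \qed

\subsection{Proof of Proposition \ref{prop:sep}}

We use induction on $j$. For $j=0$ the kernel of $\lambda$ is $P_n$-stable, hence zero. For $j\ge1$ it is enough to show that the induced map $\Phi(\pi)\to\sigma$ is separating for $P_{n-1}$. So suppose that $\lambda(pv)=0$ for all $p\in P_{n-1}$. We must show that $Tv=0$.

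For $g\in G_{n-1}$ and $v'\in\pi$ we have $\lambda(g\,u(x)v')=\theta(egx)\lambda(gv')$. By Fourier inversion,
$$\lambda(gTv)=\int\theta(egx)\,\lambda\big(g\hat f_v(x)\big)\,dx=\lambda\big(gf_v(eg)\big).$$
This is zero if $eg\notin\Omega$. Otherwise it equals $\varphi(eg)\lambda(gg_{eg}^{-1}v)$, which is zero because $gg_{eg}^{-1}\in P_{n-1}$. Since $P_n=V_nG_{n-1}$, we get $\lambda(pTv)=0$ for all $p\in P_n$. Hence $Tv=0$. \qed

\section{Proof of the depth estimates (Theorem \ref{thm:depth})}\label{sec:depth}

\subsection{The key lemma}

Fix $1\le k\le n$. Put $\fu=\fu^{k-1}$ and $\fv=\fv_{n-k+1}$. Let $J\subset\U(\g_n)$ be the right ideal generated by all $X-\psi(X)$ with $X\in\fu$. Then $\oPhi^{k-1}(\pi)=\pi/J\pi$.

Let $h=\diag(h_1,\dots,h_n)\in\Lie(G_n)$, where $h_i=\min(n-i,k)$. By \emph{weight} we mean eigenvalue of $\ad h$, so that $E_{ij}$ has weight $h_i-h_j$. A matrix unit of weight at least $2$ lies in $\fu$ and is killed by $\psi$. A matrix unit of weight $1$ lies in $\fu$ or in $\fv$.

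Let $q\mapsto\bar q$ be the algebra homomorphism $\Sym(\g_n)\to\Sym(\fv)=\U(\fv)$ that equals $\psi$ on $\fu$, is the identity on $\fv$, and kills all other matrix units. If $e_1,\dots,e_n$ are the standard columns, then
\begin{equation}\label{eq:bar}
\bar\bE^je_n=c^je_{n-j}\quad(0\le j<k),\qquad \bar\bE^ke_n=c^{k-1}\sum_{i\le n-k}E_{i,n-k+1}\,e_i .
\end{equation}
Note also that the entry $(\bE^j)_{in}\in\Sym(\g_n)$ has degree $j$ and weight $h_i$.

\begin{lemma}[The key lemma]\label{lem:key}
If $Y\in\U^N(\g_n)$ has weight at least $N$, then $Y\equiv\overline{\sigma_N(Y)}$ modulo $J$.
\end{lemma}

\begin{proof}
Order the matrix units of all the summands as follows: first those of weight at least $2$, then the others in $\fu$, then those in $\fv$, then the rest. By linearity we may assume that $Y$ is a PBW monomial. If it has a factor of weight at least $2$, then it begins with one. In that case $Y\in J$ and $\overline{\sigma_N(Y)}=0$.

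Otherwise $Y$ has at most $N$ factors, each of weight at most $1$, and total weight at least $N$. So it has exactly $N$ factors, all of weight $1$. It is therefore a product of elements of $\fu$ followed by elements of $\fv$. Modulo $J$, each factor from $\fu$ can be replaced by its value under $\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:depth}}

Both parts are trivial for $k=n$, so let $k<n$.

(i) Fix a summand of $\g_n$ and an index $i\le n-k$. The polynomial $q=(\bE^k)_{in}$ has degree $k$ and weight $k$, and it vanishes on $\cV(\pi)$. By the Nullstellensatz, $q^m=\sigma_{km}(Y)$ for some $m$ and some $Y\in\Ann(\pi)\cap\U^{km}(\g_n)$. This space is stable under $\ad h$, so we may replace $Y$ by its component of weight $km$. Lemma \ref{lem:key} and \eqref{eq:bar} give
$$Y\equiv c^{(k-1)m}E_{i,n-k+1}^m\pmod J .$$
Hence $E_{i,n-k+1}^m$ acts by zero on $\pi/J\pi$. So the abelian Lie algebra $\fv$ has a basis that acts by nilpotent operators, which proves (i).

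(ii) Fix a summand of $\g_n$. Let $W\subset\Sym(\g_n)$ be the span of the coordinates of
$$\omega=e_n\wedge\bE e_n\wedge\dots\wedge\bE^ke_n .$$
Applying $\Ad(p)$ to the entries of $\bE$ gives $p^t\bE(p^t)^{-1}$, where $p$ is viewed as a complex matrix through the chosen embedding. For $p\in P_n$ we have $p^te_n=e_n$. Hence $W$ is stable under $\Ad(P_n)$.

The nonzero coordinates of $\omega$ are indexed by sets $\{i_1<\dots<i_k<n\}$. Each has degree $N=1+\dots+k$ and weight $h_{i_1}+\dots+h_{i_k}\ge k+\dots+1=N$. By \eqref{eq:bar}, all coordinates of $\bar\omega$ lie in $\fv$. Let $\beta:\Sym(\g_n)\to\U(\g_n)$ be the symmetrization map, which is $\Ad$-equivariant. Lemma \ref{lem:key} shows that $\beta(W)\subset J+\fv$.

Let $\lambda$ be the projection in the statement. For $q\in W$, $p\in P_n$ and $v\in\pi$ we obtain
$$\lambda\big(p\,\beta(q)v\big)=\lambda\big(\beta(\Ad(p)q)\,pv\big)=0 .$$
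Since $\lambda$ is separating, $\beta(W)\subset\Ann(\pi)$. So $\omega$ vanishes on $\cV(\pi)$.

Now let $X=\bE(\xi)$ with $\xi\in\cV(\pi)$. Since $\cV(\pi)$ is invariant under conjugation, the vectors $z,Xz,\dots,X^kz$ are linearly dependent for every $z\in\C^n$. As $X$ is nilpotent, they would be independent if $X^kz$ were nonzero. Hence $X^k=0$. \qed

\section{Proof of the product formula (Theorem \ref{thm:prod})}\label{sec:prod}

\subsection{Induction inside the mirabolic group}

Let $n=a+b$ with $a\ge0$ and $b\ge1$. For a finite-dimensional $\mu\in\cR(G_a)$ and for $\sigma\in\cR(P_b)$, let $I(\mu,\sigma)\in\cR(P_n)$ be the unnormalized smooth induction of
$$\begin{pmatrix}g&*\\0&p\end{pmatrix}\mapsto\mu(g)\otimes\sigma(p),\qquad g\in G_a,\ p\in P_b .$$
Restriction of functions identifies $I(\mu,\sigma)|_{G_{n-1}}$ with the unnormalized induction of $\mu\otimes\sigma|_{G_{b-1}}$ from $Q=P_{(a,b-1)}$. For a row or column $x$ of length $n-1$, write $x'$ for its first $a$ entries and $x''$ for the others. Then
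\begin{equation}\label{eq:V}
(u(x)f)(g)=\sigma\big(u((gx)'')\big)f(g),\qquad g\in G_{n-1}.
\end{equation}
In particular, if $V_b$ acts trivially on $\sigma$, then $V_n$ acts trivially on $I(\mu,\sigma)$.

\begin{lemma}\label{lem:ind}
If $b\ge2$, then $\oPhi(I(\mu,\sigma))\cong I(\mu,\oPhi(\sigma))$.
\end{lemma}

\begin{proof}
View $\Pi=I(\mu,\sigma)$ as a space of sections over the compact manifold $M=Q\backslash G_{n-1}$. The image of $P_{n-1}$ in $M$ is the closed submanifold
$$Z=\{Qg:(eg^{-1})'=0\}.$$
Let $r:\Pi\to I(\mu,\oPhi(\sigma))$ restrict functions to $P_{n-1}$ and project their values to $\mu\otimes\oPhi(\sigma)$. This is a morphism in $\cR(P_{n-1})$. It kills $\Pi(\psi)$ by \eqref{eq:V}, since $ex=e(gx)''$ for $g\in P_{n-1}$. We must show that $r$ is onto and that $\Ker r\subset\Pi(\psi)$.

The map $r$ and the operators $L_x$ are $C^\infty(M)$-linear. By a partition of unity we may therefore work with sections compactly supported in a small open set $O\subset M$. Choose a smooth section $s:O\to G_{n-1}$ with $s(O\cap Z)\subset P_{n-1}$. Our sections become functions in $C_c^\infty(O,\mu\otimes\sigma)$, and $r$ becomes restriction to $O\cap Z$ followed by projection. This map is onto, because $T$ provides a continuous linear section of $\sigma\to\oPhi(\sigma)$.

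By $C^\infty(M)$-linearity, $L_xf$ still lies in $\Pi(\psi)$ when $x$ depends smoothly on $t\in O$. Take $x=s(t)^{-1}y$. By \eqref{eq:V}, $\Pi(\psi)$ contains all the functions
\begin{equation}\label{eq:rel}
t\mapsto\big(X_{y''}-d\theta(e\,s(t)^{-1}y)\big)f(t),\qquad y\in F^{n-1},\ f\in C_c^\infty(O,\mu\otimes\sigma).
\end{equation}

Now let $f\in\Ker r$. Theorem \ref{thm:proj}, applied to $\sigma$, gives $f(t)=-\sum_iL_iH_if(t)$ for $t\in O\cap Z$. For these $t$ the operator in \eqref{eq:rel} is $L_{y''}$. Hence, after adding functions of the form \eqref{eq:rel}, we may assume that $f$ vanishes on $Z$.

Finally take $y''=0$ in \eqref{eq:rel}. We see that $\Pi(\psi)$ contains all multiples of the real coordinates of $(e\,s(t)^{-1})'$. These functions cut out $O\cap Z$. Their differentials are independent along it, because $g\mapsto(eg^{-1})'$ is a submersion whose zero set is a union of $Q$-cosets. By Hadamard's lemma, $f$ is a sum of such multiples.
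\end{proof}

\subsection{The two orbits}

For $\rho\in\cR(G_b)$, let $P_{b+1}$ act on the Schwartz space $\Sc(F^b,\rho)$ by
$$(u(y)\phi)(x)=\phi(x+y),\qquad(g\phi)(x)=\rho(g)\phi(g^{-1}x)\quad(g\in G_b).$$
A Schwartz function has integral zero exactly when it is a sum of partial derivatives of Schwartz functions. So the map $\phi\mapsto\int\theta(-ex)\phi(x)\,dx$ gives
\begin{equation}\label{eq:S}
\oPhi(\Sc(F^b,\rho))\cong(\nu\rho)|_{P_b}.
\end{equation}

\begin{lemma}\label{lem:orb}
Let $n=a+b$ with $a,b\ge1$, let $\chi$ be a character of $G_a$, and let $\rho\in\cR(G_b)$. Let $\pi$ be the unnormalized induction of $\chi\otimes\rho$ from $P=P_{(a,b)}$ to $G_n$. Then there are closed $P_n$-stable subspaces $\pi=\pi_0\supset\pi_1\supset\cdots$ with the following properties.
\begin{enumerate}[(i)]
\item Each $\pi_j/\pi_{j+1}$ has an injective morphism to $I(\mu_j,\rho|_{P_b})$, for some finite-dimensional $\mu_j\in\cR(G_a)$.
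\item $\pi_\infty:=\bigcap_j\pi_j$ is isomorphic to $I(\chi|_{G_{a-1}},\Sc(F^b,\rho))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sending a matrix to the span of its last $b$ rows identifies $P\backslash G_n$ with a Grassmannian. The group $P_n$ has two orbits on it: the closed orbit $Z$ of subspaces that contain $e$, and its complement. Let $\pi_j$ consist of the sections whose derivatives of order less than $j$ vanish on $Z$.

(i) The normal space to $Z$ at the base point $W_0$ is $\Hom_F(Fe,F^n/W_0)$. The stabilizer $P\cap P_n$ acts on it through $G_a$. Taking the $j$-th normal derivative gives the required injection, with $\mu_j$ equal to $\chi$ times the $j$-th symmetric power of the complexified conormal space.

(ii) Embed $P_{b+1}$ in the lower right corner of $P_n$. Let $w$ be the permutation matrix with $we_i=e_i$ for $i<a$, $we_i=e_{i+1}$ for $a\le i<n$, and $we_n=e_a$. It represents the open orbit. Its stabilizer $P_n\cap w^{-1}Pw$ consists of the matrices
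$$\begin{pmatrix}g_1&*&*\\0&g_2&0\\0&0&1\end{pmatrix},\qquad g_1\in G_{a-1},\ g_2\in G_b,$$
and acts on the fiber by $\chi(g_1)\rho(g_2)$. For a smooth section $f$ over the open orbit, put
$$\tilde f(p)(x)=f(w\,u(x)\,p),\qquad p\in P_n,\ x\in F^b.$$
By induction in stages, $f\mapsto\tilde f$ is a $P_n$-equivariant bijection onto the smooth functions $P_n\to C^\infty(F^b,\rho)$ that obey the transformation law of $I(\chi|_{G_{a-1}},\Sc(F^b,\rho))$. It remains to match the decay conditions; continuity then follows from the closed graph theorem. We claim that the following are equivalent.
\begin{enumerate}[(a)]
\item The extension of $f$ by zero lies in $\pi_\infty$.
\item For every $Y\in\U(\g_n)$, the function $(Yf)(w\,u(x)\kappa)$ decreases rapidly in $x$, uniformly in $\kappa\in K_{n-1}$.
\item The same holds for every $Y\in\U(\fp_n)$.
\item $\tilde f\in I(\chi|_{G_{a-1}},\Sc(F^b,\rho))$.
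\end{enumerate}

The matrix $w\,u(x)\kappa$ represents the row space of $(0,1_b,x)\kappa$. Every point outside $Z$ has this form, and its distance from $Z$ is comparable to $(1+\|x\|)^{-1}$. If we write $w\,u(x)\kappa=s\kappa'$ with $s\in P$ and $\kappa'\in K_n$, then $s^{\pm1}$ have norm $O(1+\|x\|)$. By moderate growth of $\chi\otimes\rho$, condition (b) therefore says that each $(Yf)|_{K_n}$ decays faster than every power of the distance to $Z$. By Taylor's formula this is equivalent to (a).

Clearly (b) implies (c). For the converse, note that $\g_n=\Ad(w^{-1})\Lie(P)_\C+\fp_n$, because the orbit is open. For $Y\in\g_n$ and $p\in P_n$, decompose $\Ad(p)Y$ accordingly, using a fixed linear splitting. This gives
$$(Yf)(wp)=(\chi\otimes\rho)(Y_1(p))f(wp)+(Y_2(p)f)(wp),$$
where $Y_1(p)\in\Lie(P)_\C$ and $Y_2(p)\in\fp_n$ are polynomial in the real coordinates of $p$ and $p^{-1}$. Differentiating along $\fp_n$ shows that if $f$ satisfies (c), then so does $Yf$. Iterating, we get (b).

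Derivatives of $f(w\,u(x)\kappa)$ in $x$ and $\kappa$ are given by elements of $\U(\fp_n)$ that depend smoothly on $\kappa$. So (c) makes $\tilde f$ a smooth map $K_{n-1}\to\Sc(F^b,\rho)$, and (d) follows from the transformation law. Conversely, under (d) each $Y\tilde f$ with $Y\in\U(\fp_n)$ is bounded on $K_{n-1}$, which gives (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:prod}}

The bound on the depth is well known, and we recall a standard argument. Fix a summand of $\g_n$, with standard representation $\C^n$ and Casimir element $C=\sum E_{ij}E_{ji}$. The representation $\pi\otimes\C^n$ has a filtration with $d$ quotients, each induced from an irreducible finite-dimensional representation of the Levi subgroup. The element $C$ acts by a scalar on each quotient, and also on $\pi$ and on $\C^n$. Hence the operator $\sum E_{ij}\otimes E_{ji}$ on $\pi\otimes\C^n$ satisfies a monic polynomial equation of degree $d$. The matrix entries of this equation are elements of $\Ann(\pi)$ whose symbols are the entries of $\bE^d$. So $\depth(\pi)\le d$.

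We prove the other two assertions by induction on $d$. They are clear for $d=1$. For $d\ge2$ put
$$a=n_1,\quad b=n-a,\quad\pi'=\chi_2\times\dots\times\chi_d,\quad\chi=\nu^{b/2}\chi_1,\quad\rho=\nu^{-a/2}\pi'.$$
Then $\pi$ is the representation of Lemma \ref{lem:orb}. By the induction hypothesis, $V_{b-d+2}$ acts trivially on $\sigma:=\oPhi^{d-2}(\rho)$.

By Lemma \ref{lem:ind}, $\oPhi^{d-2}(I(\mu_j,\rho|_{P_b}))\cong I(\mu_j,\sigma)$. The group $V_{n-d+2}$ acts trivially on this space, so one more application of $\oPhi$ gives zero. By Corollary \ref{cor:exact}, $\oPhi^{d-1}$ therefore kills each $\pi_j/\pi_{j+1}$, and hence each $\pi/\pi_j$. The functor $\oPhi$ commutes with products, since it is defined by finitely many operators $L_i$. As $\pi/\pi_\infty$ injects into $\prod_j\pi/\pi_j$, Corollary \ref{cor:exact} shows that $\oPhi^{d-1}(\pi/\pi_\infty)=0$.

Exactness, Lemmas \ref{lem:orb} and \ref{lem:ind}, and \eqref{eq:S} now give
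$$\oPhi^{d-1}(\pi)\cong\oPhi^{d-1}(\pi_\infty)\cong I\big(\chi|_{G_{a-1}},\oPhi^{d-1}(\Sc(F^b,\rho))\big)\cong I(\chi|_{G_{a-1}},\nu\sigma).$$
In particular $V_{n-d+1}$ acts trivially. Twisting by $\nu^{-(d-1)/2}$, we get
$$\Phi^{d-1}(\pi)\cong I\big(\nu^{(b-d+1)/2}\chi_1|_{G_{a-1}},\ \nu^{-(a-1)/2}\Phi^{d-2}(\pi')\big).$$
The two powers of $\nu$ are the normalizing factors for induction from $P_{(a-1,b-d+1)}$. So the restriction to $G_{n-d}$ is $\chi_1|_{G_{a-1}}\times\Phi^{d-2}(\pi')|_{G_{b-d+1}}$, and the induction hypothesis completes the proof. \qed

\end{document}
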